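\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\odiv}{\overline{div}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\darea}{dA}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\newcommand{\oPf}{\overline{\mathrm{Pf}}}
\newcommand{\onabla}{\overline{\nabla}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\onf}{\mathsf{n}}
\newcommand{\defn}[1]{{\boldmath\bfseries#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Renormalized area by dilation and reflection]{The Gauss--Bonnet formula for renormalized area by dilation and reflection}
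\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Gauss--Bonnet formula of Case, Graham, Kuo, Tyrrell, and Waldron for the renormalized area of an even-dimensional minimal submanifold of a Poincar\'e--Einstein manifold, under their hypotheses.
We integrate the assumed decomposition of the extrinsic $Q$-curvature over a truncation of the submanifold.
One dilation and one reflection show that the resulting boundary integral has no constant term.
The proof uses neither scattering theory nor the theory of renormalized curvature integrals, and no curvature tensor is expanded.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

A Poincar\'e--Einstein manifold $(X^n,g_+)$ is a complete, conformally compact solution of $\Ric=-(n-1)g_+$.
A minimal submanifold $Y^k$ which extends to the boundary of $X$ has infinite area.
Graham and Witten~\cite{GW99} showed that if $k$ is even and $r$ is a geodesic defining function, then the truncations $Y_\epsilon:=Y\setminus\{r<\epsilon\}$ satisfy
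\begin{equation}\label{eqn:area}
 \Area(Y_\epsilon)=a_0\epsilon^{1-k}+a_2\epsilon^{3-k}+\dotsb+a_{k-2}\epsilon^{-1}+\mA+o(1)
\end{equation}
as $\epsilon\to0$, with $\mA$ independent of the choice of $r$.
The number $\mA$ is the \defn{renormalized area}.
Precise definitions are in Section~\ref{sec:bg}.

Gauss--Bonnet formulas were first found for the analogous renormalized volume of $X$.
Anderson~\cite{And01} treated dimension four.
Chang, Qing, and Yang~\cite{CQY06} treated all even dimensions by applying Alexakis' decomposition theorem~\cite{Ale12} to Branson's $Q$-curvature.
For the renormalized area, Alexakis and Mazzeo~\cite{AM10} obtained a formula when $k=2$, and Tyrrell~\cite{Tyr23} when $k=4$ and $n=5$.
Case, Graham, Kuo, Tyrrell, and Waldron then proved the following theorem, in which $Q$ is the critical extrinsic $Q$-curvature of~\cite{CGK25}, and $\oPf$ and $\odiv$ are the Pfaffian and the divergence of the induced metric.

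\begin{theorem}[{\cite[Theorem~1.2]{CGKTW24}}]\label{main-theorem}
Fix integers $2\leq k<n$ with $k$ even.
Assume that
\begin{equation}\label{eqn:decomposition}
 Q=c\,\oPf+\mW_Q+\odiv V
\end{equation}
on all $k$-dimensional submanifolds of Riemannian $n$-manifolds, where $c$ is a constant, $\mW_Q$ is a natural submanifold scalar that is conformally invariant of weight $-k$, and $V$ is a natural submanifold vector field.
Let $Y^k$ be a smooth compact manifold with boundary and let $i\colon Y\to(X^n,g_+)$ be a polyhomogeneous minimal immersion into a Poincar\'e--Einstein manifold.
Then $\mW_Q$ is integrable on $Y$ and
\begin{equation}\label{eqn:gb}
 \mA=\frac{(-2\pi)^{k/2}}{(k-1)!!}\,\chi(Y)+\frac{(-1)^{k/2}}{(k-1)!}\int_Y\mW_Q\darea .
\end{equation}
\end{theorem}

The decomposition~\eqref{eqn:decomposition} is established in~\cite{CGKTW24} for $k=2,4$ and conjectured there in general.
Our purpose is to give a simpler proof of Theorem~\ref{main-theorem}.

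We know of two earlier routes to it.
The original proof puts the induced metric in geodesic normal form and solves a Poisson equation on $Y$ by scattering theory~\cite{GZ03}.
It recognizes $\mA$ in the asymptotics of the solution as in~\cite{FG02}, and then uses the transformation law and the factorization of the critical extrinsic GJMS operator.

The second route comes from recent work of Case, Khaitan, Lin, Tyrrell, and Yuan~\cite{CKLTY26}, which extends~\cite{Alb09,CKLTY24} to submanifolds.
By analyzing the expansions of natural submanifold tensors, they show that the integral of every natural submanifold scalar has a finite part, and that the finite part vanishes for a natural divergence.
They evaluate the finite part for the Pfaffian by Albin's renormalized Gauss--Bonnet theorem~\cite{Alb09}.
Their goal is a different formula for $\mA$, which has an explicit integrand and does not assume~\eqref{eqn:decomposition}; see~\cite[Corollary~1.4]{CKLTY26}.
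But once $c$ is known, these three results also give Theorem~\ref{main-theorem} upon taking finite parts in Equation~\eqref{eqn:decomposition}.

Like the second route, our proof evaluates Equation~\eqref{eqn:decomposition} at $g_+$, where $Q$ is constant.
It requires none of the three results just mentioned.
The classical Chern--Gauss--Bonnet and divergence theorems express $\Area(Y_\epsilon)$ in terms of $\chi(Y)$, the integral of $\mW_Q$, and a single integral over $\partial Y_\epsilon$.
We never need a formula for the boundary integrand, only that it is locally determined and invariant under isometries.
Dilating the coordinates by $\epsilon$ shows that, up to a negligible error, it is a smooth function of $\epsilon$ through $\epsilon=0$.
Reflecting $r\mapsto-r$ shows that this function is even.
The volume element of $\partial Y_\epsilon$ carries the odd power $\epsilon^{1-k}$, so the boundary integral has no constant term.
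This is Lemma~\ref{parity}.

The ingredients have precedents.
Applying the Gauss--Bonnet theorem to a truncation is the method of~\cite{And01,AM10,Tyr23,Pam26}, where the boundary terms are computed in dimensions two and four; see also~\cite{AAO18} for Chern's boundary form as a counterterm for the area.
Reflecting an even approximation is an idea from~\cite[Section~3]{CGKTW24}, where it is applied to a compactified metric at $r=0$ after counting derivatives.
The dilation is standard in the study of uniformly degenerate operators~\cite{GL91,Maz91}, and Albin~\cite[Section~3]{Alb09} uses the related fact that differentiation along $r\partial_r$ loses no order of vanishing.
The point of this paper is that dilation and reflection together handle all the boundary terms at once, with no calculation of tensors and no count of derivatives.

Section~\ref{sec:bg} fixes definitions and states the three results that we quote: the value of $Q$, Chern's theorem, and the expansion of $g_+$.
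For completeness it also reproves the evenness of $Y$, a standard fact on which both earlier routes rely.
Section~\ref{sec:proof} contains the proof of Theorem~\ref{main-theorem}.

\section{Extrinsic $Q$-curvature and even asymptotics}
\label{sec:bg}

Throughout, $2\leq k<n$ and $k$ is even.

\subsection{Natural tensors, $Q$-curvature, and the Pfaffian}
\label{subsec:natural}

We follow the conventions of~\cite{CGKTW24}.
Consider an immersion $i\colon Y^k\to(X^n,g)$ with second fundamental form $L$, and write $\onabla$ for the induced connections on $TY$ and $NY$.
A \defn{natural submanifold tensor} is a universal linear combination of partial contractions of tensor products whose factors are the tensors $\onabla^jL$ and the tangential and normal projections of $\nabla^j\Rm$ and $g$.
No orientation enters this definition.
Scalars have no free index, and vector fields have one free tangential index.
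A natural scalar $\mW$ is \defn{conformally invariant of weight $-k$} if $\mW^{e^{2\Upsilon}g}=e^{-k\,i^\ast\Upsilon}\mW^g$ for all $\Upsilon\in C^\infty(X)$.

We need only one property of the extrinsic $Q$-curvature.

\begin{proposition}[{\cite[Theorem~1.2]{CGK25}}]\label{Q-value}
If $\Ric_g=\lambda(n-1)g$ and $i\colon Y^k\to(X^n,g)$ is minimal, then $Q=\lambda^{k/2}(k-1)!$.
\end{proposition}

The Pfaffian is normalized to equal $\lambda^{k/2}(k-1)!!$ when the sectional curvature is the constant $\lambda$.
Chern's theorem then reads as follows.

\begin{proposition}[\cite{Che45}]\label{chern}
Every compact Riemannian $k$-manifold $Z$ with boundary satisfies
\[
 \int_Z\oPf\darea+\int_{\partial Z}\Pi\,d\sigma=(2\pi)^{k/2}\chi(Z).
\]
Here $\Pi$ is a universal $O(k-1)$-invariant polynomial in the curvature tensor of $Z$ and the second fundamental form of $\partial Z$ with respect to the outward unit normal.
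\end{proposition}

\noindent
The nonorientable case follows by passing to the orientation cover.

\subsection{Asymptotics}
\label{subsec:asymptotics}

Let $X^n$ be a compact connected manifold with boundary.
A metric $g_+$ on its interior is \defn{Poincar\'e--Einstein} if it is complete, satisfies $\Ric=-(n-1)g_+$, and has a $C^{2,\alpha}$ conformal compactification inducing a smooth conformal class on $\partial X$.
A metric $g_{(0)}$ in this class determines a \defn{geodesic defining function} $r$ and an identification of a collar with $\partial X\times[0,r_0)$ in which
\begin{equation}\label{eqn:normal-form}
 g_+=r^{-2}\bigl(dr^2+g_{ij}(z,r)\,dz^i\,dz^j\bigr),
\end{equation}
where $z$ denotes local coordinates on $\partial X$; see~\cite[Lemma~5.2]{GL91}.
The $g_{ij}$ are \defn{polyhomogeneous}~\cite[Theorem~A]{CDLS05}: they have asymptotic expansions, which may be differentiated term by term, in powers of $r$ and nonnegative integer powers of $\log r$ with coefficients smooth in $z$.
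By~\cite[Theorem~4.8]{FG12}, each $g_{ij}$ is an even polynomial in $r$ plus a remainder of order $r^{n-1}\log r$.

We record this in the following notation.
Let $\mO^b$ be the space of functions $f$, smooth for small $r>0$, such that $(r\partial_r)^j\partial_z^\mu f=O(r^b)$ locally uniformly in $z$ for all $j$ and $\mu$.
We say that $f$ is \defn{even} (resp.\ \defn{odd}) \defn{modulo $\mO^b$} if $f-f^0\in\mO^b$ for some $f^0$ which is smooth across $r=0$ and even (resp.\ odd) in $r$.
By Taylor's theorem, $f^0$ can be taken to be a polynomial in $r$.
If $b\geq0$, the mean value theorem in integral form gives $\Phi(f)-\Phi(f^0)\in\mO^b$ for any smooth $\Phi$, provided the segments from $f^0$ to $f$ stay in a compact subset of its domain.
We use this freely, also for vector-valued $f$.
Since $n-1\geq k$,
\begin{equation}\label{eqn:g-even}
 g_{ij}\text{ is even modulo }\mO^{k-1/2}.
\end{equation}

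Let $Y^k$ be compact with boundary.
Suppose that $i\colon Y\to X$ is a smooth immersion of the interior of $Y$ into that of $X$, is a $C^1$ embedding transverse to $\partial X$ near $\partial Y$, and embeds $\partial Y$ smoothly as a submanifold $\Sigma\subset\partial X$.
Near $\partial Y$ we identify $Y$ with its image.
Choose coordinates $z=(x,y)\in\bR^{k-1}\times\bR^{n-k}$ in which $\Sigma=\{y=0\}$.
Then $Y$ is locally a graph $\{y=u(x,r)\}$, and $i$ is a \defn{polyhomogeneous immersion} if these functions $u$ are polyhomogeneous.
In that case $u\in\mO^1$, because $u$ is $C^1$ and $u(x,0)=0$.
For small $\epsilon>0$, the truncation $Y_\epsilon$ is a smooth compact manifold with boundary $\Sigma_\epsilon:=Y\cap\{r=\epsilon\}$.
It is a deformation retract of $Y$, so $\chi(Y_\epsilon)=\chi(Y)$.

Let $D$ be the determinant, in the coordinates $x$, of the metric induced on $\Sigma_r$ by $g_{ij}\,dz^i\,dz^j$.
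Let $N$ be the Gram matrix, for $g_{ij}\,dz^i\,dz^j$, of the projections of the vectors $\partial_y$ onto the normal space of $\Sigma_r$.
Both $D>0$ and the positive definite matrix $N$ are smooth functions of $g_{ij}(x,u,r)$ and $\partial_xu$.
With $\dot u:=\partial_ru$, the volume elements induced by $g_+$ on $\Sigma_r$ and $Y$ are
\begin{equation}\label{eqn:elements}
 d\sigma=r^{1-k}\sqrt D\,dx,\qquad
 \darea=r^{-k}\Lambda\,dx\,dr,\qquad
 \Lambda:=\sqrt{D\bigl(1+N(\dot u,\dot u)\bigr)} .
\end{equation}

The next lemma is due to Graham and Witten~\cite{GW99}; see also~\cite{GR20}.
We include a proof in the form that we need.

\begin{lemma}\label{u-even}
If $i$ is a polyhomogeneous minimal immersion, then $u$ is even modulo $\mO^{k+1/2}$.
\end{lemma}

\begin{proof}
The Euler--Lagrange equation of $\int r^{-k}\Lambda\,dx\,dr$ is
\begin{equation}\label{eqn:EL}
 (r\partial_r-k)p=rE,\qquad
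 p:=\frac{\partial\Lambda}{\partial\dot u},\qquad
 E:=\frac{\partial\Lambda}{\partial u}-\sum_\alpha\partial_{x^\alpha}\frac{\partial\Lambda}{\partial(\partial_{x^\alpha}u)} .
\end{equation}
Equation~\eqref{eqn:elements} gives $p=\sqrt D\,N\dot u\big/\sqrt{1+N(\dot u,\dot u)}$, and hence
\begin{equation}\label{eqn:invert}
 \dot u=\frac{N^{-1}p}{\sqrt{D-N^{-1}(p,p)}} .
\end{equation}

Suppose that $u$ is even modulo $\mO^b$, where $1\leq b\leq k-1/2$.
Then $\partial_xu$ and the restrictions of $g_{ij}$ and $\partial_yg_{ij}$ to the graph are even modulo $\mO^b$, while $\dot u$ is odd modulo $\mO^{b-1}$.
Since $\Lambda$ is an even function of $\dot u$, we see that $E$ is even modulo $\mO^{b-1}$.
Thus $rE=q+f$, with $q$ an odd polynomial in $r$ and $f\in\mO^b$.
Because $k$ is even, there is an odd polynomial $p^0$ with $(r\partial_r-k)p^0=q$.
Integrating Equation~\eqref{eqn:EL} from a small fixed $r_1>0$ gives
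\[
 p-p^0=r^k\Bigl(C(x)-\int_r^{r_1}s^{-k-1}f(x,s)\,ds\Bigr)
\]
with $C$ smooth.
This lies in $\mO^b$ because $b<k$.
So $p$ is odd modulo $\mO^b$, and in particular $p\to0$ as $r\to0$.
By Equation~\eqref{eqn:invert}, $\dot u$ is odd modulo $\mO^b$.
Therefore $u$ is even modulo $\mO^{b+1}$.

Starting from $u\in\mO^1$, apply this with $b=1,\dotsc,k-1$, and finally with $b=k-1/2$.
\end{proof}

\section{Proof of Theorem~\ref{main-theorem}}
\label{sec:proof}

Consider a rule $B$ which assigns a function on $Y$ to each triple $(g,Y,\theta)$, where $Y^k$ is a submanifold of a Riemannian manifold $(X^n,g)$ and $\theta$ is a closed, nowhere vanishing one-form on $Y$.
We call $B$ a \defn{local invariant} if:
\begin{enumerate}
 \item[(i)] $B$ is preserved by every local isometry that matches the submanifolds and the one-forms, whether or not it preserves orientations; and
 \item[(ii)] in all coordinates in which $Y$ is a graph, $B$ is given by one fixed smooth function of finite jets of the graphing function and of the components of $g$ and $\theta$.
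\end{enumerate}
Natural submanifold scalars are local invariants, since they are built from these data by differentiation and algebraic operations, without arbitrary choices.
Set $\onf:=-\theta^\sharp/\lvert\theta\rvert$.
For the same reason, $\langle V,\onf\rangle$ is a local invariant.
So is Chern's integrand $\Pi$ for the hypersurfaces of $Y$ with outward unit normal $\onf$, as their second fundamental form is given by the restriction of $\onabla\onf$ to $\ker\theta$.
We always take $\theta=dr/r$, so that $\onf$ is the outward unit normal of $Y_\epsilon$ along $\Sigma_\epsilon$.

Let $i\colon Y\to(X,g_+)$ be as in Theorem~\ref{main-theorem}.
In a chart as in Subsection~\ref{subsec:asymptotics}, Equation~\eqref{eqn:g-even} and Lemma~\ref{u-even} provide smooth functions $g^0_{ij}$ and $u^0$, even in $r$, such that
\begin{equation}\label{eqn:errors}
 g_{ij}-g^0_{ij}\in\mO^{k-1/2},\qquad u-u^0\in\mO^{k+1/2}.
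\end{equation}
They define the \defn{even model}
\[
 g_+^0:=r^{-2}\bigl(dr^2+g^0_{ij}\,dz^i\,dz^j\bigr),\qquad Y^0:=\{y=u^0(x,r)\},
\]
which makes sense for small $r\neq0$ of either sign.
Given a local invariant, we write $B(x,r)$ for its value on $(g_+,Y,dr/r)$ and $B^0(x,r)$ for its value on $(g_+^0,Y^0,dr/r)$.

\begin{lemma}\label{parity}
Let $B$ be a local invariant.
Then $B^0$ extends across $r=0$ as a smooth even function of $r$, and
\begin{equation}\label{eqn:B}
 B=B^0+O(r^{k-1/2})
\end{equation}
locally uniformly in $x$.
Moreover, there are constants $b_0,b_2,\dotsc,b_{k-2}$ such that
\begin{equation}\label{eqn:odd}
 \int_{\Sigma_\epsilon}B\,d\sigma=b_0\epsilon^{1-k}+b_2\epsilon^{3-k}+\dotsb+b_{k-2}\epsilon^{-1}+O(\epsilon^{1/2}).
\end{equation}
\end{lemma}

\begin{proof}
We first dilate.
Fix $x$ and $\epsilon$, and set $z_0:=(x,u(x,\epsilon))$.
Define coordinates $w=(\xi,\eta)$ and $t$ by $z=z_0+\epsilon w$ and $r=\epsilon t$.
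The point $(z_0,\epsilon)$ becomes $(w,t)=(0,1)$, and
\begin{gather*}
 g_+=t^{-2}\bigl(dt^2+g_{ij}(z_0+\epsilon w,\epsilon t)\,dw^i\,dw^j\bigr),\qquad \theta=dt/t,\\
 Y=\bigl\{\eta=\epsilon^{-1}\bigl(u(x+\epsilon\xi,\epsilon t)-u(x,\epsilon)\bigr)\bigr\}.
\end{gather*}
Applying Property~(ii) at $(0,1)$ gives $B(x,\epsilon)=F(J(x,\epsilon))$, where
\[
 J(x,r):=\Bigl(r^{\lvert\mu\rvert}(\partial^\mu g_{ij})\bigl(x,u(x,r),r\bigr),\ r^{\lvert\nu\rvert-1}\partial^\nu u(x,r)\Bigr)_{\lvert\mu\rvert\leq m,\ 1\leq\lvert\nu\rvert\leq m}.
\]
Here $\mu$ and $\nu$ are multi-indices for $(z,r)$ and $(x,r)$, respectively.
The integer $m$ and the function $F$ depend only on the rule $B$, and $F$ is smooth wherever the entry $(g_{ij})$ is positive definite.

The same computation applies to the even model, for either sign of $\epsilon$.
It gives $B^0=F(J^0)$ for $r\neq0$, where $J^0$ is formed from $g^0_{ij}$ and $u^0$.
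No negative power of $r$ occurs in $J^0$, so $J^0$ and $B^0$ are smooth across $r=0$.
The operators $r^{\lvert\mu\rvert}\partial^\mu$ preserve each space $\mO^b$, so Equation~\eqref{eqn:errors} implies that $J-J^0=O(r^{k-1/2})$.
Since $F$ is smooth, Equation~\eqref{eqn:B} follows.

Now we reflect.
The map $(z,r)\mapsto(z,-r)$ preserves $g^0_+$, $Y^0$, and $dr/r$.
By Property~(i), $B^0(x,-r)=B^0(x,r)$.

Finally, choose finitely many smooth functions $\phi$ on $\partial X$, each compactly supported in one of our charts, whose sum is $1$ near $\Sigma$.
For each of them, Equation~\eqref{eqn:elements} gives
\[
 \int_{\Sigma_\epsilon}\phi B\,d\sigma=\epsilon^{1-k}\int\phi\bigl(x,u(x,\epsilon)\bigr)\,B(x,\epsilon)\sqrt{D(x,\epsilon)}\,dx .
\]
By Equations~\eqref{eqn:errors} and~\eqref{eqn:B}, each of the three factors in the last integrand is a smooth even function of $\epsilon$ plus $O(\epsilon^{k-1/2})$.
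The last integral is thus an even polynomial in $\epsilon$ of degree at most $k-2$ plus $O(\epsilon^{k-1/2})$.
Summing over $\phi$ yields Equation~\eqref{eqn:odd}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-theorem}]
As in~\cite[Lemma~3.1]{CGKTW24}, we find $c$ from an example.
Take a totally geodesic $\bH^k\subset\bH^n$.
It is conformal to an open piece of an affine subspace of Euclidean space, where every natural scalar of nonzero weight vanishes.
Hence $\mW_Q=0$.
Also $V=0$, because the geodesic symmetry of $\bH^n$ about a point of $\bH^k$ preserves $\bH^k$ and reverses every vector at that point.
By Proposition~\ref{Q-value}, Equation~\eqref{eqn:decomposition} reduces to $(-1)^{k/2}(k-1)!=c\,(-1)^{k/2}(k-1)!!$.
Thus $c=(k-1)!/(k-1)!!$.

Next we check that $\mW_Q$ is integrable.
The metric $r^2g_+^0$ and the submanifold $Y^0$ are smooth across $r=0$.
Conformal invariance therefore gives $\mW_Q^0=O(r^k)$, and Equation~\eqref{eqn:B} gives $\mW_Q=O(r^{k-1/2})$.
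By Equation~\eqref{eqn:elements}, $\lvert\mW_Q\rvert\darea=O(r^{-1/2})\,dx\,dr$, which is integrable.

Now evaluate Equation~\eqref{eqn:decomposition} at $g_+$ and integrate over $Y_\epsilon$.
Propositions~\ref{Q-value} and~\ref{chern} and the divergence theorem give
\begin{multline*}
 (-1)^{k/2}(k-1)!\,\Area(Y_\epsilon)\\
 =c\,(2\pi)^{k/2}\chi(Y)+\int_{Y_\epsilon}\mW_Q\darea+\int_{\Sigma_\epsilon}\bigl(\langle V,\onf\rangle-c\,\Pi\bigr)\,d\sigma .
\end{multline*}
As $\epsilon\to0$, the first integral converges to $\int_Y\mW_Q\darea$.
By Lemma~\ref{parity}, the second is a linear combination of negative odd powers of $\epsilon$ plus $o(1)$.
Hence $\Area(Y_\epsilon)$ has an expansion of the form~\eqref{eqn:area}, and its constant term satisfies
\[
 (-1)^{k/2}(k-1)!\,\mA=\frac{(k-1)!}{(k-1)!!}(2\pi)^{k/2}\chi(Y)+\int_Y\mW_Q\darea .
\]
This is Equation~\eqref{eqn:gb}.
\end{proof}

\begin{remark}
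The three results used in the second route of Section~\ref{sec:intro} are themselves special cases of Equation~\eqref{eqn:odd}.
Taking $B=\langle V,\onf\rangle$ shows that the integral of a natural divergence has finite part zero.
Taking $B=\Pi$ shows that the integral of $\oPf$ has finite part $(2\pi)^{k/2}\chi(Y)$.
For any natural submanifold scalar $I$, the coarea formula gives
\[
 -\frac{d}{d\epsilon}\int_{Y_\epsilon}I\darea=\epsilon^{-1}\int_{\Sigma_\epsilon}\frac{I}{\lvert\theta\rvert}\,d\sigma ,
\]
so taking $B=I/\lvert\theta\rvert$ shows that $\int_{Y_\epsilon}I\darea$ has an expansion of the form~\eqref{eqn:area}.
\end{remark}

\end{document}
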